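\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Timing under a Deadline:\\ Optimal Stopping of Skew Brownian Motion and General Diffusions on Every Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alvarez and Salminen gave sufficient conditions for a perpetual stopping problem driven by skew Brownian motion to have a three-boundary solution. We extend their theorem to every horizon, finite or infinite, and to diffusions with arbitrary scale function and speed measure. For a continuous payoff of admissible growth, the number of exercise boundaries is non-increasing in the horizon, and its supremum equals the number of sign changes of the discounted generator applied to the payoff. Under a natural sign condition the boundaries are continuous and strictly monotone. Together with the horizons at which they merge, they form the unique solution of one integral equation. For a call payoff on skew Brownian motion, every horizon has a unique critical discount rate above which the stopping region splits into two intervals. We find the sharp asymptotics of this rate for short and for long horizons.
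\end{abstract}

\section{Introduction}

A skew Brownian motion (SBM) leaves the origin upwards with probability $\beta$ and is a Brownian motion elsewhere. For $\beta>1/2$ it is a simple model of a state variable whose direction is partly predictable at one level. Alvarez and Salminen \cite{AS} showed that such a level can split the stopping region of a timing problem. Their main result \cite[Proposition 4.6]{AS} concerns a non-decreasing payoff $g$ whose ratio to the increasing fundamental solution has a unique maximizer $x^*<0$. With discount rate $r$ and $\theta=\sqrt{2r}$, they assume that
\begin{equation}\label{old}
\begin{gathered}
g\in C^2([x^*,\infty)),\qquad (1-\beta)\theta\e^{-\theta x^*}g(x^*)>\beta g'(0)>0,\\
g''-2rg<-\varepsilon\ \text{ on }[x^*,\infty)\text{ for some }\varepsilon>0.
\end{gathered}
\end{equation}
They prove that the perpetual stopping region is then $[x^*,y_1^*]\cup[y_2^*,\infty)$, where $(y_1^*,y_2^*)$ is the unique solution of a pair of equations.

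The perpetual problem is by now well understood. General characterizations are given in \cite{DK,LZ,ZRLB}, and Crocce and Mordecki \cite{CM} construct the continuation region by enlarging and merging intervals. Disconnected stopping regions have been computed for broken drift and oscillating volatility \cite{MS1,MS2}, for skew geometric Brownian motion \cite{ZRLB}, and for two skew points \cite{Ma}.

Less is known when the opportunity expires. The link between the shape of the continuation region and the sign of the generator applied to a smooth payoff goes back at least to Jacka and Lynn \cite{JL}. The closest work to ours is that of De Angelis \cite{DA1,DA2}. He proves continuity and strict monotonicity of finite-horizon boundaries for stochastic differential equations with locally regular coefficients, and he describes the ``bays'' and ``spikes'' that kinks of the payoff create. These results are local. They do not count the boundaries, characterize them through a merger, or tell when a merger takes place.

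In this paper we settle these three questions. First, for any regular diffusion on an open interval and any continuous payoff of admissible growth, we prove an exact rule of signs: a pattern of waiting and stopping appears at some horizon if and only if the same pattern appears in the payoff (Proposition \ref{signs}). Second, we determine the boundaries and the value for all horizons at once, with no regularity assumption on the scale function or the speed measure (Proposition \ref{main}). In particular, the theorem of \cite{AS} extends to all horizons, and it needs neither second derivatives, nor the constant $\varepsilon$, nor the first of the two inequalities involving $g'(0)$ in \eqref{old} (Corollary \ref{sbm}). Third, for the payoff $(x+K)^+$ on SBM we show that each horizon $T$ has a critical discount rate $\hat r(T)$, and that
\[
\ln\hat r(T)\sim-\frac{K^2}{8T}\quad(T\downarrow0),\qquad
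\hat r(\infty)-\hat r(T)\sim\kappa\,T^{-3/2}\e^{-\hat r(\infty)T}\quad(T\uparrow\infty)
\]
for a constant $\kappa>0$ (Propositions \ref{phase} and \ref{asym}). The result for long horizons holds at a rate that is governed by the lowest boundary, which turns out not to depend on $\beta$.

Several tools are borrowed. We describe the boundary as a function of the state, as in \cite{DA2}. Our integral equation has the form of the equation for Root's barrier in \cite{GMO}. The bound on the compensator of the value is an idea of Jacka \cite{Ja}. The uniqueness proof builds on the argument of Peskir \cite{Pe}, to which we add a continuation step that passes through mergers. The transform identity in Lemma \ref{bm} is of the type studied by Christensen and Fischer \cite{CF}, and the asymptotics in that lemma is a Brownian analogue of the results of \cite{ACL,CCC} for the American put.

Section 2 collects the facts about diffusions that we need. Section 3 states the problem and proves four lemmas. Section 4 contains the general results, Section 5 treats the call payoff, and Section 6 concludes.

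\section{Underlying Dynamics: Regular Diffusions and SBM}

Let $X$ be a regular diffusion without killing on an open interval $I$ whose endpoints it never reaches. Its scale function $S$ and speed measure $m$ are arbitrary, and its generator is $\frac{d}{dm}\frac{d}{dS}$. Thus $X$ may have any number of skew or sticky points. For $r>0$ let $\psi_r$ and $\varphi_r$ be the increasing and the decreasing fundamental solution, and let $w$ be their Wronskian. The ratio $F=\psi_r/\varphi_r$ maps $I$ onto $(0,\infty)$. The sum $\psi_r+\varphi_r$ tends to infinity at both ends of $I$, and $\e^{-rt}(\psi_r+\varphi_r)(X_t)$ is a supermartingale.

We write $H_y$ for the hitting time of a point $y$ and $H_J$ for the exit time from an open interval $J$. The notation $J'\Subset J$ means that $J'$ has compact closure in $J$. The following facts are classical (see \cite[Chapter II]{BS}, \cite[Chapters 4 and 5]{IM}, and \cite{DK}).

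\medskip\noindent(D1) The process $X$ has a strictly positive continuous transition density $p(t;x,y)$ with respect to $m$. The same is true of $X$ killed on leaving an open interval. We put
\[
Q(t;x,y)=\int_0^{t\vee0}\e^{-rs}p(s;x,y)\,ds,\qquad t\in[-\infty,\infty],
\]
so that $Q(\infty;x,y)=G_r(x,y):=\psi_r(x\wedge y)\varphi_r(x\vee y)/w$.

\medskip\noindent(D2) The local time $L^y$ with respect to $m$ satisfies $\E_x\int f(s)\,dL^y_s=\int f(s)p(s;x,y)\,ds$ for $f\ge0$. If $S(x)=x$ and $J=(x_1,x_2)\Subset I$, then
\[
\E_xL^y_{H_J}=G_J(x,y):=\frac{(x\wedge y-x_1)(x_2-x\vee y)}{x_2-x_1},\qquad \E_xH_J=\int_JG_J(x,y)\,m(dy).
\]

\noindent(D3) Suppose that the continuous function $f$ has on $J$ an $S$-derivative of locally bounded variation. Define the signed measure $\mu_f=d(d^+f/dS)-rf\,dm$. For $x\in J'\Subset J$ and stopping times $\sigma\le H_{J'}$,
\[
\E_x[\e^{-r\sigma}f(X_\sigma)]=f(x)+\E_x\int_J\int_0^\sigma\e^{-rs}dL^y_s\,\mu_f(dy).
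\]
A continuous function $f$ is \emph{$r$-superharmonic} on $J$ if $f(x)\ge\E_x[\e^{-rH_{J'}}f(X_{H_{J'}})]$ whenever $x\in J'\Subset J$. This holds if and only if $f/\varphi_r$ is a concave function of $F$ on $J$, and also if and only if $\mu_f$ is defined and non-positive on $J$. We call $f$ \emph{$r$-subharmonic} if $-f$ is $r$-superharmonic.

\medskip
Our leading example is SBM with $\beta\in(1/2,1)$. It is the strong solution of
\begin{equation}\label{sde}
X_t=x+W_t+(2\beta-1)l^X_t,
\end{equation}
where $W$ is a Brownian motion and $l^X$ is the symmetric local time of $X$ at zero \cite{HS}. Let $\rho=\beta$ on $(0,\infty)$ and $\rho=1-\beta$ on $(-\infty,0)$. Then $S'=1/\rho$ and $m(dx)=2\rho\,dx$. With $n_t$ the centred normal density of variance $t$,
\begin{equation}\label{dens}
p(t;x,y)=\frac{n_t(x-y)+(2\beta-1)\,\mathrm{sgn}(y)\,n_t(|x|+|y|)}{2\rho(y)}\quad(y\ne0),
\end{equation}
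and $p(t;x,0)=n_t(x)$. Away from the origin $\mu_f=\rho\,(f''-2rf)$, while
\[
\mu_f(\{0\})=\beta f'(0+)-(1-\beta)f'(0-).
\]

\section{Problem Setting and Some Preliminary Results}

For a horizon $T\in[0,\infty]$ we consider
\begin{equation}\label{osp}
V_T(x)=\sup_{\tau\le T}\E_x[\e^{-r\tau}g(X_\tau)].
\end{equation}
The supremum is over stopping times, and the reward is zero on $\{\tau=\infty\}$. We assume throughout that
\begin{itemize}
\item[(g1)] $g:I\to[0,\infty)$ is continuous,
\item[(g2)] $g/(\psi_r+\varphi_r)$ tends to zero at both ends of $I$.
\end{itemize}
These conditions are weaker than the standing assumptions of \cite{AS}. Put $u_T=V_T-g$. The stopping region is $\Gamma_T=\{u_T=0\}$ and the continuation region is $C_T=\{u_T>0\}$. We write $\mu=\mu_g$ wherever this measure is defined.

\begin{lemma}\label{basic}
The value is finite and continuous on $[0,\infty]\times I$, and it is non-decreasing in $T$. The process $\e^{-rs}V_{T-s}(X_s)$ is a supermartingale of class (D). It is a martingale up to the optimal stopping time $\tau_T=\inf\{s\ge0:X_s\in\Gamma_{T-s}\}$. Moreover, $V_\infty$ satisfies (g2).
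\end{lemma}
\begin{proof}
For $\varepsilon>0$ choose a continuous $g_\varepsilon\ge0$ with compact support such that $0\le g-g_\varepsilon\le\varepsilon(\psi_r+\varphi_r)$. The two value functions differ by at most $\varepsilon(\psi_r+\varphi_r)$. This gives finiteness and the last claim. It also shows that $\e^{-rs}g(X_s)$ is of class (D) and tends to zero, and it reduces the proof of continuity to compactly supported $g$.

For such $g$, the Markov property gives $0\le V_{T+\delta}-V_T\le\sup_I u_\delta$. Cut $I$ into finitely many cells on each of which $g$ oscillates by at most $\varepsilon$. A path must cross a whole cell to raise $g$ by more than $2\varepsilon$. The probability of doing so by time $\delta$ tends to zero with $\delta$, uniformly in the starting point. Hence $\sup_Iu_\delta\to0$. Also $V_\infty-V_T\le\e^{-rT}\sup g$. Continuity in the state follows from
\[
V_T(x)\ge\E_x[\e^{-rH_y};H_y\le\delta]\,V_{T-\delta}(y)
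\]
and the same inequality with $x$ and $y$ interchanged, because both expectations tend to one as $x\to y$.

The remaining claims are the standard properties of the Snell envelope of a continuous process of class (D); see \cite{EK} and \cite[Chapter I]{PS}.
\end{proof}

The sets $\Gamma_T$ are closed and decrease in $T$. All of them are therefore encoded in the upper semicontinuous function
\[
h(x)=\sup\{T\ge0:x\in\Gamma_T\}\in[0,\infty],\qquad \Gamma_T=\{h\ge T\}.
\]
The next lemma compares $h$ with the payoff. Here and below $J$ is an open subinterval of $I$.

\begin{lemma}\label{max}
Let $T\in(0,\infty]$.\\
(A) $V_T$ is $r$-subharmonic on each component of $C_T$.\\
(B) There is no component of $C_T$ on which $g$ is $r$-superharmonic.\\
(C) If $J\subset\Gamma_T$, then $g$ is $r$-superharmonic on $J$.\\
(D) If $h$ is constant and finite on $J$, then $g$ is $r$-subharmonic on $J$. Conversely, if $g$ is $r$-subharmonic on $J$, then $h$ is constant on $J$.
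\end{lemma}
\begin{proof}
(A) Let $J\Subset C_T$, and choose $\delta>0$ with $h<T-\delta$ on $J$. Then $\sigma=H_J\wedge\delta\le\tau_T$, so for $x\in J$
\[
V_T(x)=\E_x[\e^{-r\sigma}V_{T-\sigma}(X_\sigma)]\le\E_x[\e^{-r\sigma}V_T(X_\sigma)].
\]
By the Markov property we may replace $\delta$ by $n\delta$ in the last expression. Now let $n\to\infty$.

(B) On such a component $u_T$ would be $r$-subharmonic by (A). The ratio $u_T/(\psi_r+\varphi_r)$ tends to zero at both ends of the component, whether or not these belong to $I$. Applying the subharmonic inequality on subintervals that exhaust the component gives $u_T\le0$, a contradiction.

(C) We may take $T$ finite. For $x\in J'\Subset J$ and $\sigma=H_{J'}\wedge T$ we have $g(x)=V_T(x)\ge\E_x[\e^{-r\sigma}g(X_\sigma)]$. Iterate as in (A).

(D) Suppose that $h\equiv t<\infty$ on $J$. By (A), $V_T$ is $r$-subharmonic on $J$ for every $T>t$. As $T\downarrow t$ it decreases there to $V_t=g$, which is therefore $r$-subharmonic.

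Conversely, let $g$ be $r$-subharmonic on $J$, let $x\ne y$ be points of $J$, and let $h(x)<t<T<\infty$. Choose $J'\Subset J$ containing $y$ and having $x$ as an endpoint. With $\sigma=H_{J'}\wedge(T-t)$, (D1) and (D3) give
\[
V_T(y)\ge\E_y[\e^{-r\sigma}V_t(X_\sigma)]\ge g(y)+u_t(x)\,\E_y[\e^{-r\sigma};X_\sigma=x]>g(y).
\]
Hence $h(y)\le h(x)$, and equality follows by symmetry.
\end{proof}

Part (A) of the following lemma extends \cite[Proposition 4.1]{AS} to all horizons. Part (B) takes the place of the smooth fit principle and of Hopf's lemma, and it requires no regularity of $m$.

\begin{lemma}\label{kink}
Suppose that $\mu$ is defined in a neighbourhood of $x_0$.\\
(A) If $\mu(\{x_0\})>0$, then $h(x_0)=0$.\\
(B) If $\mu(\{x_0\})=0$, then $h(x_0)=\limsup_{x\downarrow x_0}h(x)=\limsup_{x\uparrow x_0}h(x)$.
\end{lemma}
\begin{proof}
After a change of variable we may assume that $S(x)=x$. We first show that
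\begin{equation}\label{upper}
\limsup_{\varepsilon\downarrow0}\frac{u_t(x_0-\varepsilon)+u_t(x_0+\varepsilon)}{\varepsilon}\le-\mu(\{x_0\})\qquad\text{if }0\le t<h(x_0).
\end{equation}
Choose $\delta>0$ with $t+\delta\le h(x_0)$. Let $J=(x_0-\varepsilon,x_0+\varepsilon)$ and $\sigma=H_J\wedge\delta$. We have $g(x_0)=V_{t+\delta}(x_0)\ge\E_{x_0}[\e^{-r\sigma}V_t(X_\sigma)]$, so (D3) gives
\[
0\ge\int_J\E_{x_0}\Big[\int_0^\sigma\e^{-rs}dL^y_s\Big]\mu(dy)+\E_{x_0}[\e^{-rH_J}u_t(X_{H_J});H_J\le\delta].
\]
Since $H_J\to0$ in probability, the last term equals $(\frac12+o(1))(u_t(x_0-\varepsilon)+u_t(x_0+\varepsilon))$. By (D2) the expectation under the integral is at most $\varepsilon/2$. For $y=x_0$ it is at least $\frac\varepsilon2\e^{-r\delta'}\Pp_{x_0}(H_J\le\delta')$ for every $\delta'\le\delta$. The integral is thus $\frac\varepsilon2(\mu(\{x_0\})+o(1))$, and \eqref{upper} follows. Taking $t=0$ proves (A).

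For (B), it suffices by upper semicontinuity and symmetry to exclude that $\limsup_{x\downarrow x_0}h(x)<t<h(x_0)$ for some $t$. Suppose this holds. Choose $\delta>0$ and then $z>x_0$ such that $h<t-2\delta$ on $(x_0,z]$ and $(z-x_0)\,m((x_0,z))<\delta$. Put $D_s=V_{s+\delta}-V_s\ge0$. By Lemma \ref{basic},
\begin{equation}\label{D}
D_s(x)\ge\E_x[\e^{-r\sigma}D_{s-\sigma}(X_\sigma)]\qquad\text{for }\sigma\le\tau_s.
\end{equation}

We claim that $D_s(z)>0$ for all $s>h(z)$. Indeed, $D_{h(z)}(z)=u_{h(z)+\delta}(z)>0$. Hence there are $s_0\in(h(z),s)$ and an interval $J\ni z$ on which $D_{s_0}>0$ and $h<s_0$. The claim follows from \eqref{D} with $\sigma=H_J\wedge(s-s_0)$, since $\Pp_z(H_J>s-s_0)>0$.

Consequently $d=\min\{D_s(z):t-2\delta\le s\le t-\delta\}$ is positive. For $x\in(x_0,z)$ apply \eqref{D} with $s=t-\delta$ and $\sigma=H_{(x_0,z)}\wedge\delta$. Using (D2) and Markov's inequality we obtain
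\begin{align*}
u_t(x)\ge D_{t-\delta}(x)&\ge d\,\e^{-r\delta}\big(\Pp_x(H_z<H_{x_0})-\Pp_x(H_{(x_0,z)}>\delta)\big)\\
&\ge d\,\e^{-r\delta}\Big(\frac1{z-x_0}-\frac{m((x_0,z))}\delta\Big)(x-x_0).
\end{align*}
The coefficient of $x-x_0$ is positive, which contradicts \eqref{upper}.
\end{proof}

\begin{lemma}\label{local}
Let $g$ be $r$-superharmonic on $J$.\\
(A) For $T\in(0,\infty]$, the set $\Gamma_T$ contains every subinterval of $J$ each of whose ends is a point of $\Gamma_T$ or an end of $I$. In particular, $\Gamma_T\cap J$ is an interval, possibly empty.\\
(B) If $\mu$ charges every open subinterval of $J$, then $h>0$ on $J$, and there is no open subinterval of $J$ on which $h$ is constant and finite.\\
(C) The function $h:J\to[0,\infty]$ is continuous at every point that is not an atom of $\mu$.
\end{lemma}
\begin{proof}
Part (A) follows from Lemma \ref{max}(B), and the second claim of (B) from Lemma \ref{max}(D). The set $\{h>0\}\cap J$ is then a dense subinterval of $J$, so it equals $J$. By (A) the function $h$ is quasi-concave on $J$ and hence has one-sided limits. Part (C) now follows from Lemma \ref{kink}(B).
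\end{proof}

\section{Main Results}

We begin by counting the boundaries. A \emph{pattern} is an alternating sequence $(s_1,\dots,s_n)$ of signs $\pm$ with $n\ge2$.
\begin{itemize}
\item It \emph{occurs at horizon $T$} if there are points $x_1<\dots<x_n$ such that $x_i\in C_T$ when $s_i=+$ and $x_i\in\Gamma_T$ when $s_i=-$.
\item It \emph{occurs in $g$} if there are disjoint open intervals $J_1<\dots<J_n$ such that $g$ fails to be $r$-superharmonic on $J_i$ when $s_i=+$ and fails to be $r$-subharmonic on $J_i$ when $s_i=-$.
\end{itemize}
Let $Z(T)$ and $Z_g$ be the corresponding suprema of $n-1$, taken to be zero if no pattern occurs. Then $Z(T)$ is the number of exercise boundaries, with an isolated stopping point counted twice. When $\mu$ is defined, $Z_g$ is its number of sign changes.

\begin{proposition}\label{signs}
Assume only (g1) and (g2).\\
(A) A pattern that occurs at horizon $T\in(0,\infty]$ occurs at every horizon in $(0,T)$.\\
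(B) A pattern occurs at some horizon if and only if it occurs in $g$.\\
Consequently, $Z$ is non-increasing on $(0,\infty]$ and $\lim_{T\downarrow0}Z(T)=Z_g$.
\end{proposition}
\begin{proof}
Let the pattern occur at horizon $T$ at the points $x_1<\dots<x_n$. For $s_i=+$ let $O_i$ be the component of $C_T$ containing $x_i$. These components are distinct, because stopping points separate them. By Lemma \ref{max}(B) there are intervals $J_i\Subset O_i$ on which $g$ is not $r$-superharmonic. By Lemma \ref{max}(C) each $J_i$ meets $C_t$ for every $t>0$. Since $\Gamma_T\subset\Gamma_t$ for $t<T$, this proves (A).

For $s_i=-$ choose a neighbouring index $j=i\pm1$, and let $z_i\in I$ be the endpoint of $O_j$ facing $x_i$. We have $h(z_i)\ge T$ and $h<T$ on $O_j$. So $h$ is not constant in any neighbourhood of $z_i$. By Lemma \ref{max}(D), $g$ is not $r$-subharmonic in any such neighbourhood. Taking for $J_i$ a small interval around $z_i$ shows that the pattern occurs in $g$.

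Conversely, let the pattern occur in $g$. If $s_i=+$, then $J_i$ meets $C_T$ for all $T>0$ by Lemma \ref{max}(C). If $s_i=-$, then $h$ does not vanish identically on $J_i$ by Lemma \ref{max}(D), so $J_i$ meets $\Gamma_T$ for all small $T$. The pattern therefore occurs at all small horizons.
\end{proof}

Proposition \ref{signs} shows that a sign condition on the payoff is both necessary and sufficient: there are at most three boundaries at every horizon if and only if $Z_g\le3$. Extending the deadline can remove boundaries, but it cannot create them.

To locate the boundaries we make the following assumption.
\begin{itemize}
\item[(g3)] The measure $\mu$ is defined on $I$, and there is an open set $N\subset I$ with finitely many components $N_1,\dots,N_k$ such that:
\begin{itemize}
\item[--] on $N$, $\mu$ is non-positive, has no atoms and charges every open interval;
\item[--] on $P=I\setminus N$, $\mu$ is non-negative and charges every component.
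\end{itemize}
\end{itemize}
A component of $P$ may be a single point, such as a skew point or a convex kink of $g$. Let $\mathcal H$ be the class of continuous functions $\tilde h:I\to[0,\infty]$ that vanish on $P$ and are not equal to a finite constant on any open subinterval of $N$. No monotonicity is required of them.

\begin{proposition}\label{main}
Assume (g1)--(g3), and let $T_j=\sup_{N_j}h$.\\
(A) We have $h\in\mathcal H$ and $\{h=0\}=P$. For $0<T<T_j$ the set $\Gamma_T\cap N_j$ is a non-degenerate interval. Its endpoints in $I$ are continuous and strictly monotone in $T$, and it increases to $N_j$ as $T\downarrow0$. For $T>T_j$ the set is empty. If $N_j\Subset I$ and $T_j<\infty$, the two endpoints meet at $T=T_j$, where the set is a single point.\\
(B) For $T<\infty$ the value is
\begin{equation}\label{value}
V_T(x)=g(x)+\int_IQ(T-h(y);x,y)\,\mu(dy),
\end{equation}
and $V_\infty(x)=g(x)+\int_{\{h<\infty\}}G_r(x,y)\,\mu(dy)$.\\
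(C) The function $h$ is the unique solution in $\mathcal H$ of the equation
\begin{equation}\label{eq}
\int_IQ(h(x)-h(y);x,y)\,\mu(dy)=0\qquad\text{for all $x$ with }h(x)<\infty.
\end{equation}
\end{proposition}
\begin{proof}
(A) If a component of $P$ is a point, then $h$ vanishes there by Lemma \ref{kink}(A). Otherwise $h$ is constant on its interior by Lemma \ref{max}(D). If $\mu$ charges the interior, the constant is zero by Lemma \ref{max}(C). If it does not, an endpoint is a positive atom of $\mu$, and the constant is zero by Lemma \ref{kink}(A) and upper semicontinuity. Lemma \ref{kink} then gives $h=0$ at the endpoints as well.

Being upper semicontinuous and non-negative, $h$ is continuous at its zeros. By Lemma \ref{local}, on each $N_j$ it is positive, continuous and quasi-concave, and it has no flat piece at a finite level. Thus $\{h<T_j\}\cap N_j$ consists of at most two intervals, on each of which $h$ is strictly monotone. The boundaries are the inverses of these branches, and (A) follows.

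(B) We first check that $G_r$ is $|\mu|$-integrable. Near the right end of $I$, the ratio $g/\varphi_r$ is a concave or convex function of $F$. It is non-negative and $o(F)$, so its derivative has a finite limit. The differential of this derivative is $\varphi_r\,d\mu/w$. Hence $\varphi_r$ is $|\mu|$-integrable near the right end, and likewise $\psi_r$ near the left end.

The function $g+\int G_r(\cdot,y)\mu(dy)$ is $r$-harmonic. By (g2) and dominated convergence it is $o(\psi_r+\varphi_r)$ at both ends, so it vanishes. Define
\[
A^\pm_t=\int_I\int_0^t\e^{-rs}dL^y_s\,\mu^\pm(dy),\qquad A=A^+-A^-.
\]
We have shown that $g(x)=-\E_xA_\infty$. Therefore $\e^{-rt}g(X_t)-A_t$ is a uniformly integrable martingale, and
\begin{equation}\label{lagr}
u_T(x)=\sup_{\tau\le T}\E_xA_\tau.
\end{equation}

Fix $T<\infty$ and put $Y_s=\e^{-rs}u_{T-s}(X_s)$. By Lemma \ref{basic}, $Y+A=M-B$, where $M$ is a martingale and $B$ is continuous and non-decreasing with $B_0=0$. For $\tau\le T$ we have $A_\tau\le A^+_s+\one_{\{\tau>s\}}(A_\tau-A_s)$. So \eqref{lagr} gives $Y_0\le\E_x[A_s^++Y_s]$. By the Markov property, $Y+A^+=M-B+A^-$ is a submartingale, and hence $0\le dB\le dA^-$. We now split the time interval into three sets.
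\begin{itemize}
\item On the open set $\{s:T-s>h(X_s)\}$ we have $dB=0$, by the martingale property in Lemma \ref{basic}.
\item On the open set $\{s:T-s<h(X_s)\}$ the process $Y$ vanishes. Its finite variation part is therefore locally constant, that is, $dA+dB=0$.
\item The set $\{s:T-s=h(X_s)\}$ is null for $dA^\pm$, and so also for $dB$. Indeed, by (D2) a given $L^y$ almost surely does not charge the single time $T-h(y)$.
\end{itemize}
Since $Y_T=0$, it follows that
\[
u_T(x)=\E_x[A_T+B_T]=\E_x\int_0^T\one_{\{T-s>h(X_s)\}}\,dA_s.
\]
By (D2) this is \eqref{value}. Dominated convergence gives the formula for $V_\infty$.

(C) Setting $T=h(x)$ in \eqref{value} shows that $h$ solves \eqref{eq}. Let $\tilde h\in\mathcal H$ be another solution, and put $U_t(x)=\int Q(t-\tilde h(y);x,y)\mu(dy)$. For stopping times $\sigma\le t$ the strong Markov property gives
\begin{equation}\label{U}
U_t(x)=\E_x\Big[\e^{-r\sigma}U_{t-\sigma}(X_\sigma)+\int_0^\sigma\one_{\{t-s>\tilde h(X_s)\}}\,dA_s\Big].
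\end{equation}
Take $\sigma=t\wedge\inf\{s:t-s=\tilde h(X_s)\}$. The first term in \eqref{U} vanishes by \eqref{eq} and because $U_0=0$. As $\tilde h$ is continuous, the second term equals $0$ if $t\le\tilde h(x)$ and $\E_xA_\sigma$ otherwise. By \eqref{lagr},
\begin{equation}\label{U2}
U_t(x)=0\ \text{ if }t\le\tilde h(x),\qquad U_t\le u_t\ \text{ everywhere}.
\end{equation}

Suppose that $\tilde h\ne h$, and let $t_0<\infty$ be the largest number with $h\wedge t_0=\tilde h\wedge t_0$. Consider a component $N_j$ on which the two functions differ. One of them exceeds $t_0$ on a subinterval. The other is at least $t_0$ there and is not identically $t_0$. Thus there is $x_j\in N_j$ with $h(x_j)\wedge\tilde h(x_j)>t_0$. There are finitely many components, so we can fix a finite $t_1>t_0$ that is smaller than all these numbers.

Apply \eqref{U} at $(t_1,x_j)$ with $\sigma=t_1\wedge\inf\{s:t_1-s=h(X_s)\}$. By \eqref{U2} the left side is zero and the first term on the right is non-positive. Before $\sigma$ the process stays in $N_j$, where $dA=-dA^-$. Consequently,
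\begin{equation}\label{null}
\E_{x_j}\int_0^\sigma\one_{\{t_1-s>\tilde h(X_s)\}}\,dA^-_s=0.
\end{equation}
Suppose that $\tilde h(y)<t'<t''<h(y)\wedge t_1$ for some $y\in N_j$. The set $J=\{h>t''\}\cap N_j$ is an open interval containing $x_j$ and $y$. With positive probability, $X$ stays in $\{h>t_1\}\cap N_j$ up to time $t_1-t''$. From then until time $t_1-t'$, it does not reach $\sigma$ before leaving $J$. By (D1), the process killed at $H_J$ has positive expected local time during this period at all points near $y$. Near $y$ we have $\tilde h<t'$, and $\mu^-$ has positive mass. This contradicts \eqref{null}. Hence $\tilde h\ge h\wedge t_1$ on all of $I$.

It follows that the integrand in
\[
0\le u_{t_1}(x)-U_{t_1}(x)=-\int_N\big(Q(t_1-h(y);x,y)-Q(t_1-\tilde h(y);x,y)\big)\,\mu^-(dy)
\]
is non-negative, so it vanishes $\mu^-$-almost everywhere. The kernel $Q$ is strictly increasing in $t\ge0$, and $\mu^-$ charges every open subinterval of $N$. By continuity, $h\wedge t_1=\tilde h\wedge t_1$. This contradicts the choice of $t_0$.
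\end{proof}

\begin{remark}
1. The exclusion of flat pieces from $\mathcal H$ cannot be dropped, since the zero function solves \eqref{eq}.\\
2. At points of $\Gamma_\infty$, part (B) gives $\int_{C_\infty}G_r(x,y)\mu(dy)=0$. This is the relation on which the perpetual algorithm of \cite{CM} rests.
\end{remark}

Equation \eqref{eq} determines all boundaries and all merging horizons $T_j$ at once, without a prior guess of the order in which the stopping intervals disappear. We now return to the setting of \cite[Proposition 4.6]{AS}. There the payoff is unrestricted to the left of $x^*$, and we use the local Lemma \ref{local} in place of (g3). Let $\mathcal M$ be the set of global maximizers of $g/\psi_r$. If $z\in\mathcal M$, then optional sampling and the rule $H_z$ give
\begin{equation}\label{M}
V_\infty=\frac{g(z)}{\psi_r(z)}\,\psi_r\quad\text{on }(-\infty,z],\qquad\text{so that}\quad\Gamma_\infty\cap(-\infty,z]=\mathcal M\cap(-\infty,z].
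\end{equation}

\begin{corollary}\label{sbm}
Let $X$ be SBM, and let $g$ be non-decreasing with $\mathcal M=\{x^*\}$ and $x^*<0$. Assume that
\begin{itemize}
\item[(i)] $g$ has finite one-sided derivatives at $0$, and $\beta g'(0+)>(1-\beta)g'(0-)$,
\item[(ii)] $g''-2rg\le0$ in the sense of distributions on $(x^*,0)\cup(0,\infty)$.
\end{itemize}
(A) For every $T\in(0,\infty]$ there are $x^*\le b(T)<0<c(T)<\infty$ such that
\[
\Gamma_T\cap[x^*,\infty)=[x^*,b(T)]\cup[c(T),\infty).
\]
Moreover, $\Gamma_\infty\subset[x^*,\infty)$.\\
(B) Assume also that $g$ is differentiable at each point of $[x^*,\infty)\setminus\{0\}$, and that the measure in (ii) vanishes on no open interval. Then $-b$ and $c$ are continuous and strictly increasing on $(0,\infty]$, with $b(0+)=c(0+)=0$. The pair $(b(\infty),c(\infty))$ is the unique solution $(y_1,y_2)\in(x^*,0)\times(0,\infty)$ of
\begin{equation}\label{system}
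\frac{f^2}{S'}\Big(\frac gf\Big)'(y_1)=\frac{f^2}{S'}\Big(\frac gf\Big)'(y_2),\qquad f\in\{\psi_r,\varphi_r\}.
\end{equation}
\end{corollary}
\begin{proof}
(A) By \eqref{M}, $x^*=\min\Gamma_\infty$. By Lemma \ref{kink}(A), $h(0)=0$. The set $\Gamma_\infty$ meets $(0,\infty)$. Otherwise $V_\infty$ would be $r$-harmonic there and $o(\psi_r)$, hence a multiple of $\varphi_r$, and it could not dominate a non-decreasing $g\not\equiv0$. Now apply Lemma \ref{local}(A) on $(x^*,0)$ and on $(0,\infty)$.

(B) The ratio $V_\infty/\varphi_r$ is concave in $F$ \cite{DK}. So $V_\infty$ is tangent to $g$ at each non-zero stopping point where $g$ is differentiable. If $b(\infty)=x^*$, this forces $V_\infty=\psi_r\,g(x^*)/\psi_r(x^*)$ on $[x^*,c(\infty)]$. Then $c(\infty)\in\mathcal M$, which is false. Thus $b(\infty)>x^*$, and the regularity of $b$ and $c$ follows from Lemma \ref{local}(B) and (C).

The system \eqref{system} says that one $r$-harmonic function is tangent to $g$ at both $y_1$ and $y_2$. So $(b(\infty),c(\infty))$ solves it. Since $g/\varphi_r$ is strictly concave in $F$ on $[x^*,0]$ and on $[0,\infty)$, such a function exceeds $g$ on $[x^*,\infty)\setminus\{y_1,y_2\}$. The difference of two such functions therefore has a negative and a positive zero, and so it vanishes identically. This proves uniqueness.
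\end{proof}

The hypotheses of Corollary \ref{sbm} follow from \eqref{old} together with differentiability at $x^*$, which the proof in \cite{AS} also uses. The case $T=\infty$, which is also within reach of the method of \cite{DK}, thus contains \cite[Proposition 4.6]{AS}. The inequality that has been dropped is a real restriction. For $g(x)=(x+K)^+$ it reads $\theta K>1+\ln(\beta/(1-\beta))$, and the critical value of $\theta K$ found in \cite[Section 5]{AS} is strictly smaller than this bound.

\section{Explicit Illustration}

Let $X$ be SBM and $g(x)=(x+K)^+$ with $K>0$. Then
\[
\mu=(1-\beta)\delta_{-K}+(2\beta-1)\delta_0-rg\,m,
\]
and (g3) holds with $N=(-K,0)\cup(0,\infty)$.

We first study the same payoff for standard Brownian motion. Denote its value by $V^0_T$. For $K=0$ and $r=1/2$, Proposition \ref{main} and \eqref{M} show that the stopping region is $[\alpha(T),\infty)$, where $\alpha$ increases continuously and strictly from $0$ to $\alpha(\infty)=1$. By Brownian scaling, the boundary for general $K$ and $r$ is
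\begin{equation}\label{a0}
a_0(T;r)=-K+\alpha(\theta^2T)/\theta,\qquad\theta=\sqrt{2r}.
\end{equation}

\begin{lemma}\label{bm}
(A) For $0<T<\infty$, the boundary $a_0(T;r)$ is strictly decreasing in $r$.\\
(B) There is a constant $\kappa_0>0$ such that $1-\alpha(t)\sim\kappa_0\,t^{-3/2}\e^{-t/2}$ as $t\to\infty$.
\end{lemma}
\begin{proof}
(A) The value is non-increasing in $r$, and hence so is $a_0$. By \eqref{a0}, $\alpha(s)/\sqrt s$ is non-increasing. Suppose that it is constant on an interval. Then there are $r<r'$ whose boundaries coincide, on some time interval, with a curve $-K+k\sqrt t$. To the left of this curve the difference $D\ge0$ of the two values satisfies
\[
\partial_tD-\tfrac12\partial_x^2D+rD=(r'-r)V^0_t(\,\cdot\,;r')>0.
\]
In particular, $D>0$ there. By \eqref{value} both values are continuously differentiable in $x\ne-K$, so $D=\partial_xD=0$ on the curve. This contradicts the parabolic Hopf lemma \cite[Chapter 3]{PW}, by which a positive supersolution that vanishes at a point of a smooth lateral boundary has non-zero space derivative there.

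(B) Let $K=0$ and $r=1/2$. Then $2\mu=\delta_0-y\one_{\{y>0\}}dy$, and $h=\alpha^{-1}$ on $(0,1)$. We have $u_t(1)=0$ for all $t$. Taking the Laplace transform of \eqref{value} in $t$ gives, for $\lambda>0$ and $k=\sqrt{1+2\lambda}$,
\[
\e^{-k}=\int_0^1y\,\e^{-\lambda h(y)}\e^{-k(1-y)}\,dy.
\]
Now $\e^{-kz}=\int_0^\infty\e^{-\lambda s}\e^{-s/2}f_z(s)\,ds$, where $f_z(s)=z(2\pi s^3)^{-1/2}\e^{-z^2/(2s)}$ is the first passage density. By uniqueness of Laplace transforms, every Borel function $\phi\ge0$ satisfies
\[
\int_0^\infty\phi(s)\e^{-s/2}f_1(s)\,ds=\int_0^1y\int_0^\infty\phi(h(y)+s)\e^{-s/2}f_{1-y}(s)\,ds\,dy.
\]
Let $\Phi_z(t)=\int_{t\vee0}^\infty\e^{-s/2}f_z(s)\,ds$. The choices $\phi(s)=\e^{s/2}$ and $\phi=\one_{(t,\infty)}$ yield
\begin{equation}\label{two}
\int_0^1y\,\e^{h(y)/2}dy=1,\qquad\Phi_1(t)=\int_0^1y\,\Phi_{1-y}(t-h(y))\,dy.
\end{equation}

Put $q(t)=\sqrt{2/\pi}\,t^{-3/2}\e^{-t/2}$ and $\eta=1-\alpha$. We have $\Phi_z(t)\le zq(t)$ for $t>0$, and $\Phi_z(t)\sim zq(t)$ as $t\to\infty$. Fix $\xi>0$, and let $R(t)$ be the part of the last integral in \eqref{two} taken over $\{h>t-\xi\}$. Since $\Phi_z\le1$, and $\Phi_z=\e^{-z}$ at negative arguments,
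\begin{equation}\label{R}
(1+o(1))\,\eta(t)\le R(t)\le\eta(t-\xi).
\end{equation}
As $R\le\Phi_1$, this shows in particular that $\eta=O(q)$.

On $\{h\le t-\xi\}$ the integrand divided by $q(t)$ is at most
\[
y(1-y)\,\e^{h(y)/2}\Big(\frac t{t-h(y)}\Big)^{3/2}.
\]
By the first identity in \eqref{two}, the set $\{t/2<h\le t-\xi\}$ contributes at most $\eta(t/2)(t/\xi)^{3/2}$, which tends to zero. On $\{h\le t/2\}$ dominated convergence applies. Hence
\[
\lim_{t\to\infty}\frac{R(t)}{q(t)}=1-\int_0^1y(1-y)\e^{h(y)/2}dy=\int_0^1y^2\e^{h(y)/2}dy=:\nu>0.
\]
By \eqref{R}, the upper and lower limits of $\eta/q$ lie in $[\nu\e^{-\xi/2},\nu]$. Letting $\xi\downarrow0$ proves (B) with $\kappa_0=\nu\sqrt{2/\pi}$.
\end{proof}

We use the following description of $\mathcal M$ for SBM from \cite[Proposition 5.1]{AS}. Let $x_1(r)=1/\theta-K$. There is a unique $r_\infty>0$ for which $\Delta=\big(\beta^2+(2\beta-1)\e^{2(\sqrt{2r_\infty}K-1)}\big)^{1/2}$ satisfies $\Delta=\beta+\beta\ln(\beta+\Delta)$. For $r<r_\infty$ the set $\mathcal M$ is a single positive point. For $r=r_\infty$ it consists of $x_1(r)<0$ and a positive point. For $r>r_\infty$ it equals $\{x_1(r)\}$.

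\begin{proposition}\label{phase}
Let $\beta\in(1/2,1)$ and $K>0$. For every $T\in(0,\infty]$ there is a critical discount rate $\hat r(T)>0$ with the following properties, in which $c>0$.\\
(A) If $r<\hat r(T)$, then $\Gamma_T=[c,\infty)$.\\
(B) If $r=\hat r(T)$, then $\Gamma_T=\{a\}\cup[c,\infty)$ with $-K<a<0$.\\
(C) If $r>\hat r(T)$, then $\Gamma_T=[a,b]\cup[c,\infty)$ with $-K<a<b<0$.\\
In (B) and (C) the lowest boundary is $a=a_0(T;r)$, which does not depend on $\beta$. The function $\hat r$ is continuous and strictly increasing, with $\hat r(0+)=0$ and $\hat r(\infty)=r_\infty$.
\end{proposition}
\begin{proof}
As in the proof of Corollary \ref{sbm}, $\Gamma_T\cap(0,\infty)$ is always a half-line $[c,\infty)$. For $T=\infty$, (A) and (B) follow from \eqref{M}, and (C) follows from Corollary \ref{sbm}. Let
\[
T^*(r)=\max_{[-K,0]}h\in(0,\infty].
\]
Then $T^*(r)$ is finite exactly when $r<r_\infty$. By Proposition \ref{main}, for finite $T$ the three forms of $\Gamma_T$ correspond to $T>T^*$, $T=T^*$ and $T<T^*$.

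Let $T\le T^*$ be finite and $a=\min\Gamma_T$. By \eqref{sde} we have $X\ge x+W$, so $V_T\ge V^0_T$. Thus $a$ is a stopping point of both problems, at horizon $T$ and at all shorter horizons. From $x<a$ both problems stop no later than $H_a$, and until then $X=x+W$. Hence $V_T=V_T^0$ on $(-\infty,a]$, and $a=a_0(T;r)$.

It remains to show that $T^*$ is an increasing homeomorphism of $(0,r_\infty)$ onto $(0,\infty)$; its inverse is then $\hat r$. The stopping region grows with $r$, so $T^*$ is non-decreasing. Suppose that $T^*(r)=T^*(r')=T<\infty$ with $r<r'$. The single negative stopping point is then the same for both rates. So $a_0(T;r)=a_0(T;r')$, contrary to Lemma \ref{bm}(A).

Next let $r_n\to r>0$ and $0<T<\infty$, and note that $V_T$ is jointly continuous in $(r,x)$. If $T^*(r_n)\ge T$ for all $n$, stopping points in $[-K,0]$ accumulate at a stopping point for the rate $r$, so $T^*(r)\ge T$. If $T^*(r_n)<T$ for all $n$, then Lemma \ref{max}(A) shows in the limit that $V_T$ is $r$-subharmonic on $(-K,0)$. It cannot then agree with $g$ on a subinterval, so $T^*(r)\le T$. Thus $T^*$ is continuous with values in $(0,\infty]$, and $T^*(r)\to\infty$ as $r\uparrow r_\infty$.

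Finally, fix $T$ and let $r\downarrow0$. On $[-K,0]$ the expectation $\E_xA_T^+$ stays bounded away from zero, while $\E_xA^-_T=O(r)$. By \eqref{lagr}, $T^*(r)<T$ for small $r$.
\end{proof}

Since $\hat r(0+)=0$, three boundaries appear for every discount rate and every $\beta\in(1/2,1)$ once the deadline is close enough. In the perpetual problem they appear only for $r>r_\infty$. Our last result describes the critical curve at both of its ends.

\begin{proposition}\label{asym}
(A) As $T\downarrow0$, $\ \ln\hat r(T)\sim-K^2/(8T)$.\\
(B) There is a constant $\kappa=\kappa(\beta,K)\in(0,\infty)$ such that, as $T\uparrow\infty$,
\[
r_\infty-\hat r(T)\sim\kappa\,T^{-3/2}\e^{-r_\infty T}.
\]
\end{proposition}
\begin{proof}
(A) We show that $T^*(r)\sim K^2/(8\ln(1/r))$ as $r\downarrow0$. Fix $\gamma>0$ and put $T=\gamma K^2/(8\ln(1/r))$. For $x\in[-K,0]$ let $d=\min(x+K,-x)\le K/2$. By \eqref{dens},
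\[
p(s;x,0)=n_s(x),\qquad n_s(x+K)\le p(s;x,-K)\le\frac{n_s(x+K)}{2(1-\beta)}.
\]
Hence $\E_xA_T^+$ lies between two positive constant multiples of $\int_0^Tn_s(d)\,ds$. For fixed $d>0$ this integral is $r^{4d^2/(\gamma K^2)+o(1)}$. Also $\E_xA^-_T=O(rT)$, uniformly on $[-K,0]$.

If $\gamma>1$, then $u_T(x)\ge\E_xA_T\ge r^{1/\gamma+o(1)}-O(rT)>0$ on $[-K,0]$ for small $r$. So $T^*<T$.

If $\gamma<1$, choose $\xi\in(0,K/2)$ with $(1-2\xi/K)^2>\gamma$. Then $u_T(x)\le\E_xA^+_T=o(r)$ at both points $x=-K/2\pm\xi$. Suppose that $T>T^*$. By Lemma \ref{max}(A) we then have $u_T''\ge2rg\ge2r(K/2-\xi)$ between these points, in the sense of distributions. Since $u_T\ge0$, its values at the two points add up to at least $2r\xi^2(K/2-\xi)$. This is impossible for small $r$, so $T^*\ge T$.

(B) We first compare $x_1(r)$ with a point of tangency. Consider the four equations $\ell(y_i)=g(y_i)$, $\ell'(y_i)=1$, $i=1,2$, where $\ell=k_1\psi_r+k_2\varphi_r$ and the unknowns are $(k_1,k_2,y_1,y_2)$. At $r=r_\infty$ they are solved by $k_2=0$, $k_1=\max g/\psi_r$ and the two points of $\mathcal M$. The Jacobian is block triangular. It is non-singular because $F(y_1)\ne F(y_2)$ and $\ell''(y_i)=2rg(y_i)>0$. For $r$ near $r_\infty$ we thus obtain a smooth solution $\ell_r$ with $-K<y_1(r)<0<y_2(r)$. As in the proof of Corollary \ref{sbm}, $\ell_r>g$ on $(-K,\infty)\setminus\{y_1(r),y_2(r)\}$.

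If $r<r'$, then $\ell_r$ is $r'$-superharmonic on $(-K,\infty)$ and dominates $\ell_{r'}$ at $y_1(r')$ and $y_2(r')$. Hence $\ell_r\ge\ell_{r'}>g$ between these points, and so $y_1(r)\le y_1(r')$. With $\theta_\infty=\sqrt{2r_\infty}$ it follows that, as $r\uparrow r_\infty$,
\begin{equation}\label{gap}
x_1(r)-y_1(r)\sim\chi\,(r_\infty-r),\qquad\chi=y_1'(r_\infty)+\theta_\infty^{-3}>0.
\end{equation}

Now let $r<r_\infty$ be close to $r_\infty$, put $T=T^*(r)$, and let $z=a_0(T;r)$ be the only negative point of $\Gamma_T$. We claim that for some $\lambda>0$ independent of $r$,
\begin{equation}\label{fast}
0\le z-y_1=O(\e^{-(r+\lambda)T}).
\end{equation}
Suppose that $z<y_1$. From $y_1$ the optimal rule stops no later than $H_z$, and $\ell_r$ is an $r$-harmonic majorant of $g$ on $[z,\infty)$. So $V_T(y_1)\le\ell_r(y_1)=g(y_1)$, and $y_1$ is a second negative stopping point. This contradiction proves the lower bound.

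For the upper bound we may assume that $z>y_1$. Let $J=(y_1,y_2)$. Using the rule $H_J\wedge T$ from $z$, we get
\[
g(z)=V_T(z)\ge\ell_r(z)-\e^{-rT}\,\E_z[(\ell_r-g)(X_T);H_J>T].
\]
On $[y_1,0)$ we have $(\ell_r-g)''=2r\ell_r\ge2rg(y_1)$. Therefore $\ell_r(z)-g(z)\ge rg(y_1)(z-y_1)^2$. The intervals $J$ stay in a fixed compact set, so $\sup_x\Pp_x(H_J>t)=O(\e^{-\lambda t})$ for some $\lambda>0$. By (D2), $\Pp_z(H_J>1)\le\E_zH_J=O(z-y_1)$. The Markov property at time $1$ then gives
\[
\Pp_z(H_J>T)=O\big((z-y_1)\e^{-\lambda T}\big).
\]
Combining these estimates and dividing by $z-y_1$ proves \eqref{fast}.

Since $T\to\infty$ as $r\uparrow r_\infty$, formula \eqref{a0} and Lemma \ref{bm}(B) give
\[
x_1(r)-z=\frac{1-\alpha(\theta^2T)}\theta\sim\kappa_0\,\theta_\infty^{-4}\,T^{-3/2}\e^{-rT}.
\]
By \eqref{fast}, $z-y_1$ is negligible in comparison. So \eqref{gap} yields $r_\infty-r\sim\kappa T^{-3/2}\e^{-rT}$ with $\kappa=\kappa_0/(\chi\theta_\infty^4)$. In particular $(r_\infty-r)T\to0$, and we may replace $\e^{-rT}$ by $\e^{-r_\infty T}$. As $r=\hat r(T)$, this is (B).
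\end{proof}

Proposition \ref{asym} can also be read as a statement about the horizon $T^*$ at which the lower stopping interval disappears. With $\delta=r_\infty-r\downarrow0$, part (B) is equivalent to
\[
r_\infty T^*(r)=\ln\frac1\delta-\frac32\ln\ln\frac1\delta+\ln\big(\kappa\,r_\infty^{3/2}\big)+o(1).
\]
By part (A), $T^*(r)$ tends to zero only like $1/\ln(1/r)$ as $r\downarrow0$, and its leading term does not depend on the skewness.

\section{Conclusions}

The three-boundary policy of \cite{AS} is an instance of a rule that holds for every regular diffusion on an open interval and every horizon. Near the deadline, the stopping region displays the sign changes of the discounted generator applied to the payoff. As the horizon grows, boundaries can only disappear. Under (g3) they move continuously and strictly monotonically, and one integral equation determines them through all mergers. For the call payoff on SBM this gives the phase diagram in the horizon and the discount rate, with sharp asymptotics at both ends of the critical curve.

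Two questions remain open. Proposition \ref{signs} and Lemma \ref{local} allow negative atoms of $\mu$, such as concave kinks of the payoff or the resistance levels of \cite{Ma}, but Proposition \ref{main} does not. Such atoms can produce the stopping spikes of \cite{DA2}, and we have no analogue of \eqref{eq} for them. Also, the universal constant $\kappa_0$ is expressed as an integral of the Brownian exercise boundary, and we do not know it in closed form.

\end{document}
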